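\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\One}{\mathsf{T_{\!1}S}}
\newcommand{\Haus}{\mathsf{T_{\!2}S}}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\pr}{\operatorname{pr}}

\title{Characterizing $\One$-closed semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

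\begin{abstract}
A semigroup $X$ is \emph{$\One$-closed} if it is closed in every $T_1$ topological semigroup that contains it as a discrete subsemigroup. We characterize these semigroups without assuming commutativity or countability: $X$ is $\One$-closed if and only if for every free ultrafilter $\U$ on $X$ some filter $a_0\U a_1\cdots\U a_n$ with $a_0,\dots,a_n\in X^1$ is neither free nor principal. We deduce that $\One$-closedness is preserved by finite subdirect products and by group extensions, and we describe the $\One$-closed completely simple semigroups. We also construct in ZFC two simple groups that admit no non-discrete $T_1$ semigroup topology. The first is $\One$-closed but not polybounded; such a group was known only under instances of the Generalized Continuum Hypothesis. The second is not $\One$-closed, which solves a problem of Banakh and Bardyla.
\end{abstract}
\maketitle

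\section{Introduction and Main Results}

A metric space or a topological group is complete exactly when it is closed in each of its extensions of the same kind. A topological semigroup has no natural uniformity, so for semigroups closedness in extensions serves as the definition of completeness. The basic problem is to recognize this external property from the multiplication alone. We solve this problem for all semigroups, in the case where the extensions are required to be $T_1$.

All semigroups are assumed to be nonempty. By $X^1$ we denote the semigroup $X$ with a new identity $1$ adjoined.

\begin{definition}
Let $\C$ be a class of topological semigroups. A semigroup $X$ is
\begin{itemize}
\item \emph{$\C$-closed} if it is closed in each $Y\in\C$ in which it is a discrete subsemigroup;
\item \emph{projectively $\C$-closed} if all its homomorphic images are $\C$-closed;
\item \emph{ideally $\C$-closed} if $X$ and all its Rees quotients are $\C$-closed;
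\item \emph{absolutely $\C$-closed} if every homomorphism from $X$ to a member of $\C$ has closed image;
\item \emph{$\C$-discrete} if every injective homomorphism from $X$ to a member of $\C$ has discrete image.
\end{itemize}
\end{definition}

We write $\One$, $\Haus$ and $\Zero$ for the classes of $T_1$, Hausdorff, and Hausdorff zero-dimensional topological semigroups. Below, $\C$ is any class with $\Zero\subseteq\C\subseteq\One$.

Inner descriptions of $\C$-closedness were first found for semilattices \cite{BBm} and for commutative groups \cite{Ban}. Banakh and Bardyla \cite{BB} united them in the following theorem.

\begin{theorem}[Banakh--Bardyla]\label{t:comm}
A commutative semigroup is $\C$-closed if and only if it is periodic and has no infinite chain, no subgroup of infinite exponent, and no infinite subset $A$ with $|AA|=1$.
\end{theorem}

Further results on commutative semigroups and on centers can be found in \cite{BanI,ACS,GCCS}. The main noncommutative result concerns \emph{polybounded} semigroups, that is, finite unions of sets of the form $\{x:a_0xa_1\cdots xa_n=b\}$ with $n\ge1$, $a_i\in X^1$ and $b\in X$. It is proved in \cite[Theorem 1.9]{BB2}.

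\begin{theorem}[Banakh--Bardyla]\label{t:countable}
A countable semigroup with finite-to-one shifts is $\C$-closed if and only if it is polybounded.
\end{theorem}

Countability matters here. For each infinite cardinal $\kappa$ with $2^\kappa=\kappa^+$, Banakh \cite{BanS} constructed an absolutely $\One$-closed group of cardinality $\kappa^+$ that is not polybounded.

To treat arbitrary semigroups we use several independent variables. An \emph{equation} over a semigroup $X$ is an expression
$$a_0x_1a_1x_2\cdots x_na_n=b,\qquad n\ge1,\quad a_0,\dots,a_n\in X^1,\quad b\in X.$$
A set $A\subseteq X$ is \emph{homogeneous} for this equation if either all tuples in $A^n$ are solutions or none is. For a filter $\F$ on $X$, let $a_0\F a_1\cdots\F a_n$ be the filter generated by the sets $a_0Aa_1\cdots Aa_n$ with $A\in\F$. A filter is \emph{free} if its intersection is empty, and \emph{principal} if it contains a singleton.

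The following characterization is the main result of the paper.

\begin{theorem}\label{t:main}
For every semigroup $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $\One$-closed;
\item for every free ultrafilter $\U$ on $X$ there are $n\ge1$ and $a_0,\dots,a_n\in X^1$ such that the filter $a_0\U a_1\cdots\U a_n$ is neither free nor principal;
\item however one chooses a homogeneous set for each equation over $X$, some finitely many of the chosen sets have finite intersection.
\end{enumerate}
\end{theorem}

The implication $(2)\Ra(1)$ is due to Banakh and Bardyla \cite[Proposition 2.2]{BB2}. The new part is the converse, which requires building an extension of $X$ from an ultrafilter. In \cite{BB} most extensions are found inside the semigroup of filters on $X$, a space that is only $T_0$, and separation is checked using central elements. We use a semigroup of reduced words instead. Associativity gives these words a normal form, and the normal form gives the axiom $T_1$.

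By \cite[Proposition 3.1]{BB2}, a $T_1$ topological semigroup that is closed in all its $T_1$ extensions must be discrete. So Theorem~\ref{t:main} describes all such topological semigroups as well. For groups it takes a simpler form.

\begin{corollary}\label{c:group}
A group $G$ is $\One$-closed if and only if for every ultrafilter $\U$ on $G$ there is an equation that has a solution in each member of $\U$.
\end{corollary}

A subset $B$ of a semigroup $X$ will be called \emph{$\One$-closed in $X$} if $B$ is closed in each $Y\in\One$ in which $X$ is a discrete subsemigroup. Theorem 1.4 of \cite{BB} deduces the closedness of a semigroup from that of the fibers of a homomorphism to a chain-finite semilattice. For the class $\One$, the semilattice can be replaced by any closed semigroup.

\begin{theorem}\label{t:fiber}
Let $h:X\to E$ be a homomorphism of a semigroup $X$ onto a $\One$-closed semigroup $E$. Then $X$ is $\One$-closed if and only if every fiber of $h$ is $\One$-closed in $X$.
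\end{theorem}

\begin{corollary}\label{c:product}
A semigroup $X$ is $\One$-closed in each of the following cases:
\begin{enumerate}
\item $X$ is a direct or subdirect product of finitely many $\One$-closed semigroups;
\item $X$ is a group with a normal subgroup $N$ such that $N$ and $X/N$ are $\One$-closed;
\item $X$ has a homomorphism with $\One$-closed fibers onto a $\One$-closed semigroup of idempotents.
\end{enumerate}
\end{corollary}

Next we apply the characterization to completely simple semigroups. By the Rees theorem \cite[Chapter 3]{Howie}, such a semigroup has the form $M(G;I,\Lambda;P)=I\times G\times\Lambda$, where $G$ is a group with identity $e$, $P=(p_{\lambda i})$ is a matrix over $G$, and
$$(i,g,\lambda)(j,h,\mu)=(i,gp_{\lambda j}h,\mu).$$
The matrix can be taken \emph{normalized}: $p_{\lambda_0i}=e=p_{\lambda i_0}$ for some $i_0,\lambda_0$ and all $i,\lambda$. Give $G$ the discrete topology. We say that the columns of $P$ are \emph{locally finite} if each point of the Tychonoff power $G^\Lambda$ has a neighborhood containing $(p_{\lambda i})_{\lambda\in\Lambda}$ for only finitely many $i\in I$. The same term is used for the rows.

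\begin{theorem}\label{t:Rees}
A semigroup $M(G;I,\Lambda;P)$ with normalized $P$ is $\One$-closed if and only if $G$ is $\One$-closed and both the columns and the rows of $P$ are locally finite.
\end{theorem}

Question 9.2 of \cite{BB} asks whether ideally $\C$-closed semigroups are projectively $\C$-closed. This holds for commutative semigroups \cite{BB} and, when $\C$ is $\One$, $\Haus$ or $\Zero$, for groups \cite[Corollary 1.12]{BB2}. In general the answer is negative.

\begin{example}
Let $G$ be a countably infinite group of exponent $2$. It is $\One$-closed by Theorem~\ref{t:comm}. Put $I=G$, $\Lambda=\{0,1\}$, $p_{0i}=e$ and $p_{1i}=i$. The semigroup $X=M(G;I,\Lambda;P)$ is $\One$-closed by Theorem~\ref{t:Rees}. It has no proper nonempty ideals, so it is ideally $\C$-closed. The first projection maps $X$ onto the infinite semigroup $I$ with multiplication $ij=i$. The same formula makes the one-point compactification of $I$ a member of $\Zero$. Hence $X$ is not projectively $\C$-closed.
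\end{example}

Our second main result shows that Theorem~\ref{t:main} is sharp, even for groups. Its proof uses no axioms beyond ZFC.

\begin{theorem}\label{t:groups}
There exist
\begin{enumerate}
\item[(I)] a simple $\One$-discrete group of cardinality $\w_1$ that is absolutely $\One$-closed but not polybounded;
\item[(II)] a simple $\One$-discrete group of cardinality $\w_1$ that is absolutely $\Haus$-closed but not $\One$-closed.
\end{enumerate}
\end{theorem}

Part (I) shows that one variable is not enough in Corollary~\ref{c:group}. It removes the Continuum Hypothesis from Banakh's example of cardinality $\w_1$, although we do not obtain the $36$-Shelah property of that example. Part (II) answers negatively Problem 1.15 of \cite{BB2}, which asks whether $\One$-discrete groups are $\One$-closed; for countable groups they are \cite[Theorem 1.13]{BB2}. It also shows that the conditions of Theorem~\ref{t:main} are sufficient but not necessary for $\Haus$-closedness. We do not characterize the $\Haus$-closed semigroups.

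Theorem~\ref{t:main} is proved in Section~\ref{s:main}, after the preparation in Sections~\ref{s:filters} and \ref{s:words}. Section~\ref{s:appl} contains its applications. Theorem~\ref{t:groups} is proved in Section~\ref{s:groups} with the help of the amalgamation lemma of Section~\ref{s:amalgam}.

\section{Homogeneous filters on a semigroup}\label{s:filters}

Fix a semigroup $X$ and a symbol $t$. A \emph{word} over $X$ is a formal expression
$$w=a_0ta_1\cdots ta_n,\qquad n\ge0,\quad a_0,\dots,a_n\in X^1.$$
The number $n$ is its \emph{degree}. Two words are multiplied by concatenating them and multiplying the two adjacent coefficients in $X^1$. In this way the words form a monoid. Its elements of degree zero form $X^1$, and the words other than $1$ form a subsemigroup.

For a nonempty set $A\subseteq X$ put $w[A]=a_0Aa_1\cdots Aa_n$, so that $(uv)[A]=u[A]\,v[A]$. If $w$ has positive degree and $\F$ is a filter on $X$, let $w[\F]$ be the filter generated by the sets $w[A]$, $A\in\F$. A word $w$ of positive degree and an element $b\in X$ determine an equation. A nonempty set $A$ is homogeneous for it if and only if $w[A]=\{b\}$ or $b\notin w[A]$.

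A filter on $X$ will be called \emph{homogeneous} if it contains a homogeneous set for every equation over $X$.

\begin{lemma}\label{l:basic}
Let $\F$ be a filter on a semigroup $X$.
\begin{enumerate}
\item $\F$ is homogeneous if and only if $w[\F]$ is free or principal for every word $w$ of positive degree. In particular, a homogeneous filter is free or principal.
\item If $\F$ is homogeneous, then so is every finer filter, and so is $w[\F]$ for every word $w$ of positive degree.
\item If $X$ is a group and $\F$ is free, then $\F$ is homogeneous if and only if for each equation some member of $\F$ contains no solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\F$ be homogeneous. If $b\in\bigcap w[\F]$, then a homogeneous set $A\in\F$ for $w$ and $b$ must satisfy $w[A]=\{b\}$. So $w[\F]$ is principal. Conversely, if $w[\F]$ is free or principal, then for every $b$ it has a member that omits $b$ or equals $\{b\}$.

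(2) The first assertion is clear. For the second, note that $v[w[A]]=u[A]$, where $u$ is obtained by substituting $w$ for each $t$ in $v$.

(3) In a group, changing one entry of a solution gives a non-solution. Hence an infinite homogeneous set contains no solution.
\end{proof}

Let $X$ be a subspace of $Y$ and $y\in\overline X$. The \emph{trace filter} of $y$ consists of the sets $O\cap X$, where $O$ is a neighborhood of $y$. The next lemma is the argument of \cite[Proposition 2.2]{BB2}.

\begin{lemma}\label{l:trace}
If $X$ is a discrete subsemigroup of $Y\in\One$, then the trace filter of each point $y\in\overline X\setminus X$ is free and homogeneous.
\end{lemma}

\begin{proof}
The filter is free because $Y$ is $T_1$. Take a word $w=a_0t\cdots ta_n$ of positive degree and an element $b\in X$. The point $a_0ya_1\cdots ya_n$ has a neighborhood $V$ such that $V\cap X=\{b\}$ if this point equals $b$, and $b\notin V$ otherwise. By continuity, $a_0Oa_1\cdots Oa_n\subseteq V$ for some neighborhood $O$ of $y$. Then $O\cap X$ is homogeneous for $w$ and $b$.
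\end{proof}

\section{The topological semigroup of reduced words}\label{s:words}

In this section we prove the converse of Lemma~\ref{l:trace}.

\begin{proposition}\label{p:extension}
For every free homogeneous filter $\F$ on a semigroup $X$ there are a topological semigroup $Y\in\One$, containing $X$ as a dense open discrete subsemigroup, and a point of $Y\setminus X$ whose trace filter is $\F$.
\end{proposition}

Fix $X$ and $\F$. Call a word $w$ \emph{constant with value $b$} if $w[A]=\{b\}$ for some $A\in\F$. Every word of degree zero is constant. The word $t$ is not constant, because $\F$ is free. The construction rests on the following observation.

\begin{lemma}\label{l:overlap}
If $u,v,z$ are words such that $uv$ and $vz$ are constant, then $uvz$ is constant.
\end{lemma}

\begin{proof}
Choose $A\in\F$ with $u[A]\,v[A]=\{b\}$ and $v[A]\,z[A]=\{c\}$. Fix $p\in u[A]$ and $q\in v[A]$. For every $s\in z[A]$ we have $bs=pqs=pc$. Hence $(uvz)[A]=b\cdot z[A]=\{pc\}$.
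\end{proof}

Let $w=a_0ta_1\cdots ta_n$. An interval $[i,j]$ in $\{0,\dots,n\}$ determines the \emph{block} $a_it\cdots ta_j$ of $w$. Call the interval \emph{constant} if its block is constant. One-point intervals are constant. By Lemma~\ref{l:overlap}, the union of two intersecting constant intervals is constant. Therefore the maximal constant intervals partition $\{0,\dots,n\}$. Their blocks give a factorization $w=w_0tw_1\cdots tw_m$, which we call \emph{canonical}. If $b_i$ is the value of $w_i$, put
$$\red(w)=b_0tb_1\cdots tb_m.$$
A word $w$ is \emph{reduced} if $\red(w)=w$, that is, if it has no constant block of positive degree.

\begin{lemma}\label{l:red}
Let $u,v,w,s$ be words.
\begin{enumerate}
\item If $s$ is constant with value $b$, then $\red(usv)=\red(ubv)$.
\item $\red(uwv)=\red(u\red(w)v)$. In particular, $\red(w)$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be the interval occupied by the coefficients of $s$ in $usv$. Its block is $asa'$, where $a$ is the last coefficient of $u$ and $a'$ is the first coefficient of $v$. So $J$ is constant, and each maximal constant interval of $usv$ contains $J$ or is disjoint from it.

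Collapsing $J$ to a point gives an inclusion-preserving bijection between the intervals of $usv$ that contain or miss $J$ and all intervals of $ubv$. Corresponding blocks have the same set of values on every $A\in\F$ with $s[A]=\{b\}$. Hence the maximal constant intervals of the two words correspond to each other and have equal values.

(2) Apply (1) successively to the blocks of the canonical factorization of $w$.
\end{proof}

Let $Y$ be the set of reduced words other than $1$, with the operation
$$y*z=\red(yz).$$
By Lemma~\ref{l:red}, both $(x*y)*z$ and $x*(y*z)$ equal $\red(xyz)$. So $Y$ is a semigroup. It contains $X$ as a subsemigroup, and $t\in Y\setminus X$.

For a word $w\ne1$ and $A\in\F$, let $w\langle A\rangle$ be the set of words obtained from $w$ by replacing each occurrence of $t$, independently of the others, by an element of $A\cup\{t\}$. Then $(uv)\langle A\rangle=u\langle A\rangle\,v\langle A\rangle$, and
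\begin{equation}\label{e:sub}
v\in w\langle A\rangle\quad\Ra\quad v\langle A\rangle\subseteq w\langle A\rangle\ \text{ and }\ v[A]\subseteq w[A].
\end{equation}
Put
$$O(w,A)=\{\red(v):v\in w\langle A\rangle\}\subseteq Y.$$

\begin{lemma}\label{l:germ}
For every word $w\ne1$ there is $A_0\in\F$ such that $O(w,A)=O(\red(w),A)$ for all $A\in\F$ with $A\subseteq A_0$.
\end{lemma}

\begin{proof}
Let $w=w_0t\cdots tw_m$ be the canonical factorization. Choose $A_0\in\F$ with $w_i[A_0]=\{b_i\}$ for all $i$, and let $A\subseteq A_0$ belong to $\F$. The elements of $w\langle A\rangle$ are the words $v_0s_1v_1\cdots s_mv_m$, where $s_i\in A\cup\{t\}$ and $v_i$ is obtained from $w_i$ by replacing some occurrences of $t$ by elements of $A$. Each $v_i$ is constant with value $b_i$, since $v_i[A]\subseteq w_i[A]$. By Lemma~\ref{l:red}(1),
$$\red(v_0s_1v_1\cdots s_mv_m)=\red(b_0s_1b_1\cdots s_mb_m).$$
The words $b_0s_1b_1\cdots s_mb_m$ are exactly the elements of $\red(w)\langle A\rangle$.
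\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:extension}]
Declare a set $V\subseteq Y$ open if for each $y\in V$ there is $A\in\F$ with $O(y,A)\subseteq V$. This defines a topology on $Y$.

\begin{claim}
For $y\in Y$, the sets $O(y,A)$, $A\in\F$, form a base of open neighborhoods at $y$.
\end{claim}

\begin{proof}
Clearly $y\in O(y,A)$. Let $z\in O(y,A)$, say $z=\red(v)$ with $v\in y\langle A\rangle$. By Lemma~\ref{l:germ}, $O(z,B)=O(v,B)$ for some $B\in\F$ with $B\subseteq A$. By \eqref{e:sub}, $O(v,B)\subseteq O(v,A)\subseteq O(y,A)$. So $O(y,A)$ is open.
\end{proof}

\begin{claim}
The operation $*$ is continuous.
\end{claim}

\begin{proof}
Let $y,z\in Y$. Lemmas~\ref{l:red} and \ref{l:germ} give
$$O(y,A)*O(z,A)=O(yz,A)=O(y*z,A)$$
for all sufficiently small $A\in\F$.
\end{proof}

\begin{claim}
The space $Y$ is $T_1$.
\end{claim}

\begin{proof}
Suppose that $z=b_0t\cdots tb_m\in Y$ belongs to $O(y,A)$ for all $A\in\F$. We show that $z=y$.

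Given $A\in\F$, choose $v\in y\langle A\rangle$ with $\red(v)=z$, and let $v=v_0t\cdots tv_m$ be its canonical factorization. The $m$ displayed occurrences of $t$ come from occurrences of $t$ in $y$. They cut $y$ into blocks,
$$y=y_0ty_1\cdots ty_m,$$
and $v_i[A]\subseteq y_i[A]$ for each $i$. Since $v_i$ is constant with value $b_i$, we get $b_i\in y_i[A]$ for each $i$.

There are only finitely many ways to cut $y$ into $m+1$ blocks, and $\F$ is closed under finite intersections. Hence one way of cutting satisfies $b_i\in y_i[A]$ for all $i$ and all $A\in\F$.

If some $y_i$ had positive degree, then $y_i[\F]$ would not be free, and so would be principal by Lemma~\ref{l:basic}(1). Then $y_i$ would be a constant block of positive degree in the reduced word $y$, which is impossible. So every $y_i$ has degree zero. Thus $y_i=b_i$ for all $i$, and $y=z$.
\end{proof}

Finally, $O(x,A)=\{x\}$ for $x\in X$, and each $O(y,A)$ contains the nonempty subset $y[A]$ of $X$. So $X$ is open, discrete and dense in $Y$. Since $O(t,A)=A\cup\{t\}$, the trace filter of $t$ is $\F$.
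\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We first prove a version for subsets.

\begin{theorem}\label{t:subset}
A subset $B$ of a semigroup $X$ is $\One$-closed in $X$ if and only if $B$ belongs to no free homogeneous filter on $X$.
\end{theorem}

\begin{proof}
If $B$ belongs to a free homogeneous filter, then the point given by Proposition~\ref{p:extension} lies in $\overline B\setminus B$.

Conversely, let $X$ be a discrete subsemigroup of $Y\in\One$ and let $y\in\overline B\setminus B$. Then $y\notin X$, because $X$ is discrete. The trace filter of $y$ and the set $B$ generate a filter, which is free and homogeneous by Lemmas~\ref{l:trace} and \ref{l:basic}(2).
\end{proof}

Taking $B=X$, we see that condition (1) of Theorem~\ref{t:main} holds if and only if $X$ carries no free homogeneous filter. By Lemma~\ref{l:basic}(1,2), this is equivalent to (2).

If (3) fails, then the chosen sets and the cofinite sets generate a free homogeneous filter. Conversely, all members of a free filter are infinite, so choosing the homogeneous sets from a free homogeneous filter violates (3). This proves Theorem~\ref{t:main}.

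Corollary~\ref{c:group} follows from Lemma~\ref{l:basic}(3). For the principal ultrafilter at a point $b$ one takes the equation $x_1=b$.

\section{Extensions, products and completely simple semigroups}\label{s:appl}

\begin{proof}[Proof of Theorem~\ref{t:fiber}]
If $X$ is $\One$-closed, then all its subsets are $\One$-closed in $X$. Conversely, assume that the fibers of $h$ are $\One$-closed in $X$, and suppose that $\F$ is a free homogeneous filter on $X$. We check that the image filter $h[\F]$ on $E$ is homogeneous.

Let $v$ be a word of positive degree over $E$, and let $c\in\bigcap v[h[\F]]$. Since $h$ is onto, the coefficients of $v$ can be lifted to give a word $w$ over $X$ with $h[w[A]]=v[h[A]]$ for all $A$. The sets $w[A]\cap h^{-1}(c)$, $A\in\F$, are nonempty and generate a filter finer than $w[\F]$. This filter is homogeneous by Lemma~\ref{l:basic}(2) and contains $h^{-1}(c)$. By Theorem~\ref{t:subset} it is not free. So $w[\F]$ is not free, and hence it is principal. Then its image $v[h[\F]]$ is principal too.

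Thus $h[\F]$ is homogeneous. Since $E$ is $\One$-closed, $h[\F]$ is principal. This means that $\F$ contains a fiber of $h$, contrary to Theorem~\ref{t:subset}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:product}]
In each case we apply Theorems~\ref{t:fiber} and \ref{t:subset}.

(1) By induction it suffices to consider a subsemigroup $X\subseteq X_1\times X_2$ that projects onto both factors. Suppose that a fiber $B$ of the first projection belongs to a free homogeneous filter $\F$ on $X$. The second projection $\pr_2$ is injective on $B$, so $\pr_2[\F]$ is free.

Let $v$ be a word of positive degree over $X_2$, and lift it to a word $w$ over $X$. The set $w[B]$ lies in a single fiber of the first projection, so $\pr_2$ is injective on it. Since $w[\F]$ is free or principal, so is its image $v[\pr_2[\F]]$. Thus $\pr_2[\F]$ is a free homogeneous filter on $X_2$, a contradiction.

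(2) Suppose that a coset $gN$ belongs to a free homogeneous filter $\F$. Then $g^{-1}\F$ is a free homogeneous filter containing $N$. But a $\One$-closed subsemigroup of $X$ is $\One$-closed in $X$, a contradiction.

(3) The fibers are $\One$-closed subsemigroups, so they are $\One$-closed in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Rees}]
Let $X=M(G;I,\Lambda;P)$, and identify $G$ with the subgroup $\{i_0\}\times G\times\{\lambda_0\}$. The columns fail to be locally finite if and only if they converge along some free ultrafilter on $I$. Convergence means that each function $i\mapsto p_{\lambda i}$ is constant on a member of this ultrafilter.

Assume that the three conditions hold, and let $\U$ be a homogeneous ultrafilter on $X$. For $\lambda\in\Lambda$ and $j\in I$, the word $w=(i_0,e,\lambda)\,t\,(j,e,\lambda_0)$ sends $(i,g,\mu)$ to $p_{\lambda i}gp_{\mu j}\in G$. The homogeneous filter $w[\U]$ contains the $\One$-closed subgroup $G$, so it is principal. Taking $\lambda=\lambda_0$ or $j=i_0$, we find that each of the functions $g$, $p_{\lambda i}$, $p_{\mu j}$ of the point $(i,g,\mu)$ is constant on a member of $\U$. By local finiteness, the projections of $\U$ to $I$ and $\Lambda$ are principal. Hence $\U$ is principal, and $X$ is $\One$-closed.

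Conversely, suppose that $G$ carries a free homogeneous filter. On tuples from $G$, a word over $X$ acts as a word over $G$ in the middle coordinate and has fixed outer coordinates. So this filter generates a free homogeneous filter on $X$.

Suppose next that the columns converge along a free ultrafilter. Transfer it to an ultrafilter $\U$ on $X$ containing $I\times\{e\}\times\{\lambda_0\}$. Let $w=a_0t\cdots ta_n$ have positive degree. Only finitely many rows of $P$ are used in evaluating $w$ on this set. So the second and third coordinates are constant on $w[A]$ for some $A\in\U$. The first coordinate is constant if $a_0\ne1$, and is the first coordinate of the first argument if $a_0=1$. Hence $w[\U]$ is principal or free, and $\U$ is homogeneous. The case of rows is symmetric. In all these cases $X$ is not $\One$-closed.
\end{proof}

\section{An amalgamation lemma}\label{s:amalgam}

The groups of Theorem~\ref{t:groups} are built by the method of Shelah \cite{Shelah} and Hesse \cite{Hesse}, which was developed further by Banakh \cite{BanS} and by Po\'or and Rinot \cite{PR}. The method uses small cancellation over amalgamated products, with malnormality as the inductive invariant. We need a variant of their amalgamation lemmas in which the relators contain fixed constants. The proof of malnormality below follows the pattern of \cite[Lemma 4.1]{BanS}.

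The identity of a group is denoted by $e$. A subgroup $H$ of $G$ is \emph{malnormal} if $H\cap gHg^{-1}=\{e\}$ for all $g\in G\setminus H$. Malnormality is transitive, and free factors are malnormal.

We use the terminology of \cite[\S V.11]{LS}. An element $g\notin H$ of $L*_HK$ has a \emph{reduced form} $g_1\cdots g_n$, whose factors lie alternately in $L\setminus H$ and $K\setminus H$. The length $|g|=n$ and the cosets $g_1\cdots g_jH$ do not depend on the reduced form.

The \emph{symmetrization} $R$ of a set of cyclically reduced elements consists of all weakly cyclically reduced conjugates of these elements and of their inverses. A \emph{piece} of $r\in R$ is an element $b$ such that $r=bs$ and $r'=bs'$ for some $r'\in R\setminus\{r\}$, where at each junction two factors may merge but not cancel. The condition $C'(\lambda)$ says that $|r|>1/\lambda$ and $|b|<\lambda|r|$ for every $r\in R$ and every piece $b$ of $r$. The following is \cite[Theorem V.11.2]{LS}.

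\begin{theorem}\label{t:LS}
Let $R\subseteq L*_HK$ be a symmetrized set satisfying $C'(\lambda)$ with $\lambda\le\frac16$. Every nontrivial element of the normal closure of $R$ can be written in reduced form as $usv$, where $|s|>(1-3\lambda)|r|$ for a cyclically reduced $r\in R$ with reduced form $r=ss'$.
\end{theorem}

From now on $G_0$ denotes the free group with basis $(c_i)_{i\in\IN}$.

\begin{lemma}\label{l:amalgam}
Let $L,K$ be groups such that $H=L\cap K$ is a malnormal subgroup of both, and let $G_0$ be a malnormal subgroup of $H$. Let $k\ge1000$ be even, let $\Pi\subseteq(L\setminus H)\times(K\setminus H)$, and let $z:\Pi\to K\setminus H$ be any function. Let $N$ be the normal closure in $L*_HK$ of the elements
$$\rho(x,y)=x\,c_1\,y\,c_2\,x\,c_3\cdots y\,c_{k-2}\,x\,c_{k-1}\,z(x,y),\qquad(x,y)\in\Pi.$$
Then $L$ and $K$ embed into $(L*_HK)/N$ as malnormal subgroups with intersection $H$.
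\end{lemma}

\begin{proof}
Call the $k$ factors $x$, $y$, $z(x,y)$ of $\rho(x,y)$ its \emph{letters}, and the factors $c_i$ its \emph{constants}. The letter $z(x,y)$ is \emph{irregular}, and the other letters are \emph{regular}. The same terms apply to $\rho(x,y)^{-1}$. Absorbing the constants into adjacent letters gives a cyclically reduced form of length $k$.

A \emph{window} is a subword $u_1d_1u_2\cdots d_6u_7$ of some $\rho(x,y)^{\pm1}$, made of seven consecutive regular letters $u_j$ and the constants $d_j$ between them. Each window comes with a pair $(x,y)$, a sign $\pm1$ and a position.

\begin{claim}\label{cl:window}
If $W,W'$ are windows and $W'=hWh'$ with $h,h'\in H$, then $h=h'=e$, and $W,W'$ have the same pair, sign and position.
\end{claim}

\begin{proof}
Write $W=u_1d_1\cdots u_7$ and $W'=u_1'd_1'\cdots u_7'$. Comparing reduced forms, we obtain $\eta_j,\theta_j\in H$ with $\eta_1=h$, $\theta_7=h'$ and
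$$u_j'=\eta_ju_j\theta_j\quad(1\le j\le7),\qquad d_j'=\theta_j^{-1}d_j\eta_{j+1}^{-1}\quad(1\le j\le6).$$
For $j\le5$ we have $u_{j+2}=u_j$ and $u'_{j+2}=u'_j$. So the malnormality of $H$ gives $\eta_{j+2}=\eta_j$ and $\theta_{j+2}=\theta_j$.

Fix $i\in\{1,2\}$ and put $\theta=\theta_i$, $\eta=\eta_{i+1}$. Then $d_j'=\theta^{-1}d_j\eta^{-1}$ for $j=i,i+2,i+4$. The element $\theta$ conjugates $d_id_{i+2}^{-1}\in G_0\setminus\{e\}$ into $G_0$. Hence $\theta\in G_0$, and then $\eta\in G_0$.

In the abelianization of $G_0$, the difference $d_j'-d_j$ is therefore the same for the three values of $j$. It involves at most two basis elements. If it were nonzero, it would involve the three distinct basis elements underlying $d_i,d_{i+2},d_{i+4}$. So it is zero, and $d_j'=d_j$ for these $j$.

Now $\theta$ commutes with $d_id_{i+2}^{-1}$ and with $d_{i+2}d_{i+4}^{-1}$. These two elements do not commute, and centralizers of nontrivial elements of $G_0$ are cyclic. So $\theta=e$, and then $\eta=e$.

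It follows that all $\eta_j$ and $\theta_j$ are trivial. Thus $u'_j=u_j$ and $d'_j=d_j$ for all $j$. The constant $d_1$ determines the sign and the position, and then $u_1,u_2$ determine the pair.
\end{proof}

Let $R$ be the symmetrization of $\{\rho(x,y):(x,y)\in\Pi\}$.

\begin{claim}
The set $R$ satisfies $C'(\frac1{20})$.
\end{claim}

\begin{proof}
By the conjugacy theorem for amalgamated products, each $r\in R$ has the form $a\sigma a^{-1}$ with the following properties; see \cite[Lemma 3.2]{BanS}. The word $\sigma$ is a cyclic permutation of some $\rho(x,y)^{\pm1}$ and begins with a letter $u$. The element $a$ lies in the same factor as $u$, and $au\notin H$. So $|r|\in\{k,k+1\}$, and positions $2,\dots,k$ of $r$ are occupied by letters of $\sigma$.

Suppose that $r=a\sigma a^{-1}$ and $r'=a'\sigma'a'^{-1}$ begin with a common piece of length at least $25$. At most two of the positions $2,\dots,24$ carry an irregular letter of $\sigma$ or $\sigma'$. So some seven consecutive positions among them carry a window $W$ of $\sigma$ and a window $W'$ of $\sigma'$.

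Write $r=gW\tau g^{-1}$, where $g$ is the part of $a\sigma$ preceding $W$, and $W\tau$ is the cyclic permutation of $\sigma$ that starts at $W$. Similarly write $r'=g'W'\tau'g'^{-1}$. The common piece gives $gH=g'H$ and $gWH=g'W'H$. Thus $W'=hWh'$ with $h=g'^{-1}g\in H$ and $h'\in H$. By Claim~\ref{cl:window}, $g=g'$ and $W\tau=W'\tau'$, so $r=r'$. Hence pieces have length at most $24<k/20$.
\end{proof}

By a \emph{segment} we mean an element of $HsH$, where $s$ is a subword of a cyclic permutation of some $\rho(x,y)^{\pm1}$. By Theorem~\ref{t:LS}, a reduced form of any nontrivial element of $N$ has more than $0.85k$ consecutive factors whose product is a segment. In particular, $N$ has no nontrivial element of length at most $2$. So $L$ and $K$ embed into the quotient and meet there in $H$.

It remains to prove that $K$ is malnormal in the quotient; the proof for $L$ is the same. Suppose that
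$$w=gvg^{-1}v'\in N,\qquad g\notin KN,\quad v,v'\in K\setminus\{e\},$$
with $|g|$ as small as possible. Let $g=g_1\cdots g_n$ be a reduced form. By minimality, $g_1,g_n\in L\setminus H$. Also, no more than $k/2$ consecutive factors of $g$ form a segment, since a longer segment is congruent modulo $N$ to a shorter element. The same holds for $g^{-1}$.

If $v\notin H$, put $p=n$ and $m=v$. If $v\in H$, put $p=n-1$ and $m=g_nvg_n^{-1}$; then $m\in L\setminus H$ by malnormality. In both cases
$$w=g_1\cdots g_p\,m\,g_p^{-1}\cdots g_1^{-1}v'$$
is a reduced form, once $v'$ is absorbed into the preceding factor in the case $v'\in H$. So $w\ne e$, and more than $0.85k$ consecutive factors of $w$ form a segment.

At most $k/2$ of these factors come from $g_1\cdots g_p$, and at most $k/2$ from $g_p^{-1}\cdots g_1^{-1}$. Since $0.35k-2>15$, the segment includes $m$ and the $15$ nearest factors on each side of it. At most one of these factors corresponds to an irregular letter. Hence for some product $f=g_i\cdots g_{i+6}$ we have $f\in HWH$ and $f^{-1}\in HW'H$, where $W,W'$ are windows of the same sign. Then $W'^{-1}\in HWH$ is a window of the opposite sign. This contradicts Claim~\ref{cl:window}.
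\end{proof}

\section{Proof of Theorem~\ref{t:groups}}\label{s:groups}

The two groups come from one construction with two variants, called Case I and Case II. For even $k$ put
$$r_k(x,y)=x\,c_1\,y\,c_2\cdots x\,c_{k-1}\,y\,c_k.$$
Let $k(\alpha)=1000$ for even ordinals $\alpha$, and $k(\alpha)=1002$ for odd ones.

\subsection*{The construction}
Starting from $G_0$, we build a continuous, strictly increasing chain $(G_\alpha)_{\alpha<\w_1}$ of countable groups with underlying sets contained in $\w_1$. Fix a sequence $(E_\alpha)_{\alpha<\w_1}$ that lists each finite subset of $\w_1$ uncountably often. The sets $D_\alpha=G_{\alpha+1}\setminus G_\alpha$ are called \emph{levels}. As each level is constructed, we define on it an injective function $\nu$ with values in $\w$.

Call a subgroup $S$ of $G_\alpha$ \emph{small} if
\begin{itemize}
\item[(a)] $S$ is generated by $G_0$ together with a finite set;
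\item[(b)] $S$ is malnormal in $G_\alpha$;
\item[(c)] $S$ meets only finitely many levels;
\item[(d)] in Case II only, $S$ has a presentation on the generators $c_i$ and finitely many others such that, for all but finitely many $i$, the exponent sum of $c_i$ is zero in every relator.
\end{itemize}
The inductive conditions are:
\begin{itemize}
\item[(i)] $G_\beta$ is malnormal in $G_\alpha$ for all $\beta<\alpha$;
\item[(ii)] every finite subset of $G_\alpha$ lies in a small subgroup of $G_\alpha$.
\end{itemize}
They hold for $\alpha=0$. By (i), small subgroups stay small at later stages. Hence both conditions pass to unions at limit ordinals.

Assume that $G_\alpha$ is constructed, and put $k=k(\alpha)$. By (ii) and (a), $G_\alpha$ is the union of a chain $H_0\subseteq H_1\subseteq\cdots$ of small subgroups. If $E_\alpha\subseteq G_\alpha$, we require that $E_\alpha\subseteq H_0$. We write $H_n^\alpha$ when the stage has to be shown.

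We construct countable groups $L_0\subseteq L_1\subseteq\cdots$ such that $L_n\cap G_\alpha=H_n$ and $H_n$ is malnormal in $L_n$. Let
$$L_0=H_0*\langle s_\alpha\rangle,$$
where $s_\alpha$ is a new generator of infinite order.

Given $L_n$, fix an enumeration of $L_n\setminus H_n$. Let $P_n\subseteq L_n\setminus H_n$ consist of the first $n+1$ terms of each of the enumerations of $L_0\setminus H_0,\dots,L_n\setminus H_n$. Put
$$Q_n=\{y\in H_{n+1}\setminus H_n:\nu(y)\le n\},$$
$$\Pi_n=(P_n\times Q_n)\cup\big(\{s_\alpha\}\times(H_{n+1}\setminus H_n)\big).$$
The set $P_n$ is finite, and $Q_n$ is finite by (c).

For $(x,y)\in P_n\times Q_n$ put $z(x,y)=yc_k$. In Case I use the same formula for the remaining pairs of $\Pi_n$. In Case II, for each remaining pair let $z(s_\alpha,y)$ be one of the elements
$$yc_kc_1y^{-k/2},\qquad yc_ky^{-k/2}$$
that lies outside $H_n$. Such a choice exists. Indeed, the first element times the inverse of the second is $y(c_kc_1c_k^{-1})y^{-1}$, which is outside $H_n$ by (b).

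Let $L_{n+1}$ be the quotient of $L_n*_{H_n}H_{n+1}$ given by Lemma~\ref{l:amalgam} for $\Pi_n$ and $z$, with its new elements taken outside $G_\alpha$. Both $L_n$ and $H_{n+1}$ are malnormal in $L_{n+1}$. Finally put $G_{\alpha+1}=\bigcup_nL_n$.

Since $H_n=L_n\cap G_\alpha$ is malnormal in $L_n$ for every $n$, the group $G_\alpha$ is malnormal in $G_{\alpha+1}$. This gives (i). For (ii) we check that each $L_n$ is small in $G_{\alpha+1}$. Conditions (a) and (b) are immediate, and (c) follows from $L_n\subseteq H_n\cup D_\alpha$.

Condition (d) holds for $L_0$. To present $L_{n+1}$, join the presentations of $L_n$ and $H_{n+1}$ along the common generators $c_i$, and add the following relators.
\begin{itemize}
\item Finitely many relators identifying the two copies of $H_n$. Finitely many suffice by (a).
\item Finitely many relators coming from $P_n\times Q_n$.
\item The relators coming from the remaining pairs $(s_\alpha,y)$. In each of them $y$ has total exponent zero, so only $c_1,\dots,c_k$ and a fixed word representing $s_\alpha$ contribute to the exponent sums.
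\end{itemize}
So (d) holds for $L_{n+1}$, and the inductive step is complete.

Let $G=\bigcup_{\alpha<\w_1}G_\alpha$. This group has cardinality $\w_1$, and each $G_\alpha$ is malnormal in it. For $y\in G_\alpha\setminus H_0^\alpha$ and $k=k(\alpha)$, the imposed relations give
\begin{equation}\label{e:special}
r_k(s_\alpha,y)=e\ \text{ in Case I},\qquad r_k(s_\alpha,y)\in\{e,\,y^{k/2},\,y^{k/2}c_1^{-1}\}\ \text{ in Case II}.
\end{equation}

\subsection*{Properties common to both cases}

\begin{claim}\label{cl:key}
For every uncountable $B\subseteq G$ there is $\alpha_0<\w_1$ with the following property: for all $\alpha\ge\alpha_0$ and $x\in D_\alpha$ there is $y\in B$ with $r_{k(\alpha)}(x,y)=e$. Consequently, every uncountable subset of $G$ contains elements $x,y$ with $r_{1000}(x,y)=e$ or $r_{1002}(x,y)=e$.
\end{claim}

\begin{proof}
Choose a countably infinite set $B'\subseteq B\setminus G_0$ on which $\nu$ has a constant value $j$. Its elements lie in distinct levels. Take $\alpha_0$ with $B'\subseteq G_{\alpha_0}$.

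Let $\alpha\ge\alpha_0$ and $x\in D_\alpha$, and consider stage $\alpha$ of the construction. There is $n\ge j$ such that $x\in P_m$ for all $m\ge n$. By (c), some $y\in B'$ lies outside $H_n$. Then $y\in H_{m+1}\setminus H_m$ for some $m\ge n$, so $(x,y)\in P_m\times Q_m$. The relation imposed on this pair is $r_{k(\alpha)}(x,y)=e$.

The last assertion holds because an uncountable set meets arbitrarily high levels.
\end{proof}

\begin{claim}\label{cl:discrete}
The group $G$ is $\One$-discrete.
\end{claim}

\begin{proof}
Give $G$ a $T_1$ semigroup topology. Since $r_k(e,e)=c_1\cdots c_k\ne e$, the identity has a neighborhood $V$ such that $r_k(x,y)\ne e$ for all $x,y\in V$ and $k\in\{1000,1002\}$. By Claim~\ref{cl:key}, $V$ is countable, so $V\subseteq G_\alpha$ for some $\alpha$. As in \cite{Shelah}, malnormality now shows that the neighborhood $V\cap s_\alpha Vs_\alpha^{-1}$ equals $\{e\}$. Shifts are homeomorphisms, so the topology is discrete.
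\end{proof}

\begin{claim}\label{cl:simple}
The group $G$ is simple.
\end{claim}

\begin{proof}
Let $N$ be a normal subgroup containing an element $u\ne e$. If $a,u\in G_\alpha$, then $as_\alpha us_\alpha^{-1}\in aN\cap D_\alpha$. So each coset of $N$ meets all sufficiently high levels.

Given $a,b\in G$, apply Claim~\ref{cl:key} to $B=bN$ and to elements $x\in aN$ in high levels of both parities. We obtain $r_{1000}(a,b)\in N$ and $r_{1002}(a,b)\in N$. Hence $ac_{1001}bc_{1002}\in N$ for all $a,b\in G$, which forces $N=G$.
\end{proof}

By Claims~\ref{cl:discrete} and \ref{cl:simple}, a homomorphism from $G$ to a $T_1$ topological semigroup is either constant or injective with discrete image. So if $G$ is $\C$-closed, then it is absolutely $\C$-closed.

\begin{claim}\label{cl:countable}
Every free homogeneous filter on $G$ contains some $G_\alpha$.
\end{claim}

\begin{proof}
By Lemma~\ref{l:basic}(3), the filter has a member that contains no solution of the equations $x_1c_1x_2c_2\cdots x_kc_k=e$ for $k\in\{1000,1002\}$. This member is countable by Claim~\ref{cl:key}.
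\end{proof}

Let $\alpha<\w_1$ and $\beta\ge\alpha+\w$. By (c), there is $\gamma=\gamma(\alpha,\beta)$ with $\alpha\le\gamma<\alpha+\w$ such that $D_\gamma\cap H_0^\beta=\emptyset$. Then
\begin{equation}\label{e:shift}
s_\gamma G_\alpha\subseteq D_\gamma\subseteq G_\beta\setminus H_0^\beta.
\end{equation}
Consider the word
$$w_{\alpha,\beta}=r_{k(\beta)}(s_\beta,s_\gamma t)$$
over $G$. It has degree $k(\beta)/2$. For a word $w$, we write $w(x)$ for the result of substituting $x$ for every occurrence of $t$.

\subsection*{Case I}
Suppose that $\F$ is a free homogeneous filter on $G$, and take $\alpha$ with $G_\alpha\in\F$. By \eqref{e:special} and \eqref{e:shift}, $w_{\alpha,\alpha+\w}(x)=e$ for all $x\in G_\alpha$. So one equation has a solution in every member of $\F$, contrary to Lemma~\ref{l:basic}(3). Hence $G$ is $\One$-closed, and therefore absolutely $\One$-closed.

Now take finitely many sets of the form $\{x:a_0xa_1\cdots xa_n=b\}$ with $n\ge1$. By the choice of the sets $E_\alpha$, all their parameters lie in some $H_0^\alpha$. The homomorphism $H_0^\alpha*\langle s_\alpha\rangle\to\IZ$ that kills $H_0^\alpha$ and sends $s_\alpha$ to $1$ shows that $s_\alpha$ belongs to none of these sets. So $G$ is not polybounded. This proves part (I).

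\subsection*{Case II}

\begin{claim}
The group $G$ is not $\One$-closed.
\end{claim}

\begin{proof}
Let $\F$ be the free filter generated by the sets $C_m=\{c_i:i\ge m\}$. Take a word $w$ of degree $n\ge1$ and an element $b\in G$. The coefficients of $w$ and the element $b$ lie in a small subgroup $S$. Express them in the generators of a presentation of $S$ as in (d).

Choose $m$ so large that no $c_i$ with $i\ge m$ occurs in these expressions or has nonzero exponent sum in a relator. There is a homomorphism $S\to\IZ$ sending the elements of $C_m$ to $1$ and all other generators to $0$. It maps $w[C_m]$ to $n$ and $b$ to $0$, so $b\notin w[C_m]$. Thus $\F$ is homogeneous, and Theorem~\ref{t:subset} applies.
\end{proof}

\begin{claim}
The group $G$ is $\Haus$-closed.
\end{claim}

\begin{proof}
Suppose that $G$ is a discrete subsemigroup of $Y\in\Haus$ and $y\in\overline G\setminus G$. Let $\U$ be an ultrafilter on $G$ containing the trace filter of $y$. It is free and homogeneous, so $G_\alpha\in\U$ for some $\alpha$.

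Let $\beta\ge\alpha+\w$, $\gamma=\gamma(\alpha,\beta)$ and $k=k(\beta)$. By \eqref{e:special} and \eqref{e:shift}, on some member of $\U$ the function $w_{\alpha,\beta}(x)$ coincides with one of the functions
$$e,\qquad(s_\gamma x)^{k/2},\qquad(s_\gamma x)^{k/2}c_1^{-1}.$$
The first possibility is excluded by Lemma~\ref{l:basic}(3). As $\beta$ varies, the other two give only countably many functions. So there are a word $q$ of positive degree and an uncountable set $\Omega\subseteq\w_1$ such that, for each $\beta\in\Omega$, the functions $w_{\alpha,\beta}(x)$ and $q(x)$ agree on a member of $\U$. Since $Y$ is Hausdorff and $\U$ converges to $y$,
$$w_{\alpha,\beta}(y)=q(y)\quad\text{for all }\beta\in\Omega.$$

The point $q(y)\in\overline G$ has a neighborhood $V$ such that $V\cap G$ is countable. If $q(y)\in G$, this holds because $G$ is discrete. Otherwise it follows from Lemma~\ref{l:trace} and Claim~\ref{cl:countable}. Choose $\beta\in\Omega$ with $V\cap G\subseteq G_\beta$. By continuity there is $A\in\U$ with $A\subseteq G_\alpha$ and
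$$w_{\alpha,\beta}[A]\subseteq V\cap G\subseteq G_\beta.$$

Take distinct $x,x'\in A$ and put $u=w_{\alpha,\beta}(x)$. Let $u'$ be obtained by substituting $x'$ for the first occurrence of $t$ in $w_{\alpha,\beta}$, and $x$ for the others. Then $u,u'\in G_\beta$ and, with $\gamma=\gamma(\alpha,\beta)$,
$$u'u^{-1}=s_\beta\,g\,s_\beta^{-1},\qquad g=(c_1s_\gamma)\,x'x^{-1}(c_1s_\gamma)^{-1}\in G_\beta\setminus\{e\}.$$
This contradicts the malnormality of $G_\beta$.
\end{proof}

Thus $G$ is absolutely $\Haus$-closed but not $\One$-closed. This completes the proof of Theorem~\ref{t:groups}.

\section{Some open problems}

The extension built in Section~\ref{s:words} need not be Hausdorff, and by Theorem~\ref{t:groups}(II) it cannot always be replaced by a Hausdorff one. So our proofs leave the following questions open.

\begin{question}
Is the product of two $\Haus$-closed semigroups $\Haus$-closed?
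\end{question}

\begin{question}
Is every $\Zero$-closed group $\Haus$-closed?
\end{question}

\end{document}
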